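\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{T}^d}
\newcommand{\LN}{\mathbf{T}_N^d}
\newcommand{\CN}{\mathbf{T}_N^1}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cWN}{\mathcal{W}_N}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sH}{\mathsf{H}}
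\newcommand{\ei}{\mathbf{e}_i}
\newcommand{\dgr}{\overline{\nabla}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The exact rate for discrete transportation metrics]
{The exact rate of Gromov--Hausdorff convergence for discrete transportation metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gigli and Maas proved that the discrete transportation metrics $\cWN$ on the torus $(\Z/N\Z)^d$ converge to the $2$-Wasserstein metric in the Gromov--Hausdorff sense. We show that the Gromov--Hausdorff distance between the two spaces of measures equals $\frac{\sqrt d}{4\sqrt3}\frac{\log N}{N}+O\big(\frac{\sqrt d}{N}\big)$, uniformly in $d$. We also determine the leading constant when the logarithmic mean in the definition of $\cWN$ is replaced by any smooth, symmetric and concave mean. The logarithmic factor is caused by concentration of mass: for measures of finite entropy the error in the transport cost is $O(1/N)$.
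\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The Benamou--Brenier formula \cite{BB00} expresses the Wasserstein distance $W_2$ as the least kinetic energy needed to move one probability measure to another. A counterpart of this formula on finite graphs was introduced in \cite{CHLZ12,Ma11,Mie11}. On a graph the mass sits on vertices while the flux runs along edges, so the definition involves a mean $\theta$, which assigns a mass to each edge. When $\theta$ is the logarithmic mean, the resulting metric turns the discrete heat equation into the gradient flow of the entropy, and it leads to a theory of Ricci curvature for Markov chains \cite{EM12}.

The basic consistency result for these metrics is due to Gigli and Maas \cite{GM13}. Let $\I=\R^d/\Z^d$ and $\LN=(\Z/N\Z)^d$, and let $\cWN$ be the normalised discrete transportation metric on $\cP(\LN)$. They showed, for the logarithmic mean, that the Gromov--Hausdorff distance
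\[
 G(N,d):=\dGH\big((\cP(\LN),\cWN),(\cP(\I),W_2)\big)
\]
tends to $0$ as $N\to\infty$ with $d$ fixed. Their theorem gives no rate. Here we find the rate, together with its leading constant and its dependence on $d$ and $\theta$.

We allow any mean that is admissible in the sense of Definition \ref{def:mean}. It enters the leading term only through the number $\kappa\ge0$ defined by
\[
 \theta(1+u,1-u)=1-\kappa u^2+O(u^4)\;.
\]
For the arithmetic, logarithmic, geometric and harmonic means, $\kappa$ equals $0$, $\frac13$, $\frac12$ and $1$ respectively.

\begin{theorem}\label{thm:main}
For every admissible mean $\theta$ there is a constant $C$, depending only on $\theta$, such that for all $d\ge1$ and $N\ge3$,
\[
 \bigg|G(N,d)-\frac{\sqrt{\kappa d}}{4}\,\frac{\log N}{N}\bigg|\le C\frac{\sqrt d}{N}
 \qquad\text{and}\qquad G(N,d)\ge\frac{\sqrt d}{30N}\;.
\]
\end{theorem}

In the setting of \cite{GM13} we thus have $G(N,d)\sim\frac{\sqrt d}{4\sqrt3}\frac{\log N}{N}$. If $d$ grows with $N$, then $G(N,d)\to0$ if and only if $d=o(N^2/\log^2N)$. For the arithmetic mean the exact order is $\sqrt d/N$.

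The upper bound is realised by the map $\PN:\cP(\I)\to\cP(\LN)$ that records the mass of each cell of the grid. The second result describes the error made by this map. We write $\Ent$ for the entropy relative to the uniform probability measure.

\begin{theorem}\label{thm:proj}
Let $d\ge1$, $N\ge3$ and $\mu_0,\mu_1\in\cP(\I)$.
\begin{enumerate}[(i)]
\item For every admissible mean $\theta$ there is a constant $C$, depending only on $\theta$, such that
\[
 -12\frac{\sqrt d}{N}\le \cWN(\PN\mu_0,\PN\mu_1)-W_2(\mu_0,\mu_1)
 \le\frac{\sqrt d}{N}\Big(\frac{\sqrt\kappa}{2}\log N+C\Big)\;.
\]
For $\mu_0=\delta_0$ and $\mu_1=\delta_{(1/2,\dots,1/2)}$ the difference is at least $\frac{\sqrt d}{N}\big(\frac{\sqrt\kappa}{2}\log N-C\big)$.
\item For the logarithmic mean there is a universal constant $C$ such that
\[
 \big|\cWN(\PN\mu_0,\PN\mu_1)^2-W_2(\mu_0,\mu_1)^2\big|\le\frac CN\big(d+\Ent(\mu_0)+\Ent(\mu_1)\big)\;.
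\]
\end{enumerate}
\end{theorem}

Definitions are given in Section \ref{sec:prel}. Section \ref{subsec:ingred} explains where the logarithm comes from and how the proof is organised, Section \ref{subsec:estim} contains the five estimates on which it rests, and Section \ref{subsec:wrapup} deduces the theorems.

\medskip

The theorem of Gigli and Maas has been extended to other geometries. Garc\'ia Trillos \cite{GT20} treated point clouds. Gladbach, Kopfer and Maas \cite{GKM20} treated finite volume meshes and general means. They showed that an isotropy condition on the mesh is sufficient and essentially necessary for convergence, and that the unregularised projections can serve as approximate isometries. Homogenisation results on periodic and random graphs are proved in \cite{GKMP23,GK24}. These works identify the limit in far more general situations than ours, as we consider only the regular grid. To our knowledge, however, the order of the error has not been determined before, even on this grid.

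The closest quantitative results concern related approximations of $W_2$. For arbitrary measures on a bounded set, Slep\v cev and Warren \cite{SW23} obtained an error $O(\sqrt\eps)$ for nonlocal transport metrics of range $\eps$, and Ishida and Lavenant \cite{IL23} obtained an error $O(\sqrt h)$ for a discretisation of the dual problem with step $h$. Natale and Todeschi \cite{NT21} proved first order convergence of space-time finite volume schemes, assuming that the whole Wasserstein geodesic is smooth and bounded away from zero. By comparison, Theorem \ref{thm:proj}(ii), in which time is not discretised, needs only finite entropy of the endpoints. Linear bounds for the distance between two Dirac masses in terms of the graph distance are given in \cite{EM12,SRGB16}, and the computations in \cite{SRGB16}, for the harmonic mean, suggest that the two distances are close. Formula \eqref{eq:dirac} below gives their difference on a cycle up to a bounded term. Techniques borrowed from other works are credited in Section \ref{subsec:ingred}.

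\section{Preliminaries}\label{sec:prel}

Throughout, $d\ge1$ and $N\ge3$. The letter $C$ and the symbol $O(\cdot)$ refer to finite constants that depend only on the mean $\theta$ and may change from line to line.

\subsection{The \texorpdfstring{$2$}{2}-Wasserstein metric}

It is convenient to work with mesh size one. We view $\LN$ as a subset of the flat torus $\R^d/N\Z^d$, and write $\sW$ for the $2$-Wasserstein distance on that torus. Thus, for $\nu_0,\nu_1\in\cP(\LN)$,
\[
 \sW(\nu_0,\nu_1)^2=\min_\gamma\sum_{x,y\in\LN}\gamma(x,y)\sum_{i=1}^d|x_i-y_i|_N^2\;,
\]
where $\gamma$ runs over the couplings of $\nu_0$ and $\nu_1$, and $|k|_N$ is the distance from $k$ to $N\Z$. Measures on $\LN$ are identified with their mass functions, and $\ip{\psi,\nu}:=\sum_x\psi(x)\nu(x)$.

For $\mu\in\cP(\I)$ and $x\in\LN$ we set $\PN\mu(x):=\mu\big(\frac1N(x+[0,1)^d)\big)$. The map $\PN$ is surjective. Moving the mass of each cell to its centre changes a measure by at most $\frac{\sqrt d}{2N}$ in $W_2$, so that
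\begin{equation}\label{eq:proj}
 \big|\sW(\PN\mu_0,\PN\mu_1)-NW_2(\mu_0,\mu_1)\big|\le\sqrt d\;.
\end{equation}
Note also that $W_2\le\sqrt d/2$ on $\cP(\I)$.

We need Kantorovich duality in the following form. Property (iii) is the regularisation effect observed by Lasry and Lions \cite{LL86}.

\begin{proposition}\label{prop:HL}
Let $\nu_0,\nu_1\in\cP(\LN)$ and $T>0$. There is a Lipschitz function $(t,x)\mapsto\phi_t(x)$ on $[0,T]\times\R^d$, which is $N\Z^d$-periodic in $x$, such that:
\begin{enumerate}[(i)]
\item $\ip{\phi_T,\nu_1}-\ip{\phi_0,\nu_0}=\sW(\nu_0,\nu_1)^2/(2T)$;
\item $\phi_t$ is non-increasing in $t$, and $\partial_t\phi_t+\frac12|\nabla\phi_t|^2=0$ almost everywhere;
\item for $0<t<T$ we have $\phi_t\in C^{1,1}$ and $-\frac1{T-t}\,\mathrm{Id}\le\nabla^2\phi_t\le\frac1t\,\mathrm{Id}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Kantorovich duality on $\R^d/N\Z^d$ \cite[Theorem 5.10]{Vil09}, there are periodic Lipschitz functions $\phi_0,\phi_T$ that satisfy (i) and
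\[
 \phi_T(x)=\inf_{y\in\R^d}\Big\{\phi_0(y)+\frac{|x-y|^2}{2T}\Big\}\;,\qquad
 \phi_0(y)=\sup_{x\in\R^d}\Big\{\phi_T(x)-\frac{|x-y|^2}{2T}\Big\}\;.
\]
Put $\phi_t(x):=\inf_y\{\phi_0(y)+|x-y|^2/(2t)\}$. Lipschitz continuity and (ii) are standard properties of this Hopf--Lax formula \cite[Section 3.3]{Ev10}. The function $\phi_t(x)-|x|^2/(2t)$ is an infimum of affine functions, hence concave. Likewise $\phi_0(y)+|y|^2/(2T)$ is convex. Therefore
\[
 \phi_t(x)+\frac{|x|^2}{2(T-t)}=\inf_y\Big\{\phi_0(y)+\frac{|y|^2}{2T}+\frac{|Tx-(T-t)y|^2}{2tT(T-t)}\Big\}
\]
is convex, since the expression in braces is jointly convex in $(x,y)$. This gives (iii).
\end{proof}

\subsection{Transportation metrics on the discrete torus}

\begin{definition}[Admissible means]\label{def:mean}
A continuous function $\theta:[0,\infty)^2\to[0,\infty)$ is an admissible mean if it is symmetric, concave, positively $1$-homogeneous, smooth on $(0,\infty)^2$, and satisfies $\theta(1,1)=1$. We set
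\[
 h(u):=\theta(1+u,1-u)\quad(|u|\le1)\;,\qquad\kappa:=-\tfrac12h''(0)\;.
\]
\end{definition}

The function $h$ is even, concave and non-negative, with $h(0)=1$. Hence $\kappa\ge0$, $h(u)=1-\kappa u^2+O(u^4)$, and $1-|u|\le h(u)\le1$. The last inequalities say that
\begin{equation}\label{eq:minmax}
 \min\{a,c\}\le\theta(a,c)\le\frac{a+c}2\;.
\end{equation}
We use the conventions $0/0=0$ and $j^2/0=\infty$ for $j\ne0$. Since $\theta$ is superadditive, the Cauchy--Schwarz inequality gives, for summable families $j_k\in\R$ and $a_k,c_k\ge0$,
\begin{equation}\label{eq:subadd}
 \frac{(\sum_kj_k)^2}{\theta(\sum_ka_k,\sum_kc_k)}\le\sum_k\frac{j_k^2}{\theta(a_k,c_k)}\;.
\end{equation}

A \emph{flux} is a function $J:\LN\times\{1,\dots,d\}\to\R$, where the pair $(x,i)$ stands for the edge from $x$ to $x+\ei$. When $d=1$ we omit $i$. For $m\in\cP(\LN)$ and $\psi:\LN\to\R$ we write
\begin{gather*}
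 \hat m(x,i):=\theta\big(m(x),m(x+\ei)\big)\;,\qquad
 \bar m(x,i):=\frac{m(x)+m(x+\ei)}2\;,\\
 \dgr\psi(x,i):=\psi(x+\ei)-\psi(x)\;.
\end{gather*}
With sums running over all edges, we define
\[
 \cA(m,J):=\sum\frac{J^2}{\hat m}\;,\qquad
 \bA(m,J):=\sum\frac{J^2}{\bar m}\;,\qquad
 \cE(m,\psi):=\sum\hat m\,(\dgr\psi)^2\;.
\]

\begin{definition}[The metrics $\sD$ and $\cWN$]
A solution to the continuity equation on a compact interval consists of an absolutely continuous curve $t\mapsto m_t\in\cP(\LN)$ and an integrable family of fluxes $J_t$, such that for almost every $t$ and all $x$,
\begin{equation}\label{eq:CE}
 \ddt m_t(x)+\sum_{i=1}^d\big(J_t(x,i)-J_t(x-\ei,i)\big)=0\;.
\end{equation}
For $\nu_0,\nu_1\in\cP(\LN)$ we set
\[
 \sD(\nu_0,\nu_1)^2:=\inf\int_0^1\cA(m_t,J_t)\dd t\;,\qquad \cWN:=\frac{\sD}{N}\;,
\]
where the infimum is over all solutions on $[0,1]$ with $m_0=\nu_0$ and $m_1=\nu_1$.
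\end{definition}

For the logarithmic mean, the substitution $\rho_N=N^dm$, $V_N=2dN^dJ$ shows that $\cWN$ is exactly the metric of \cite[Section 2.3]{GM13}. By rescaling time, every solution on $[0,T]$ satisfies
\begin{equation}\label{eq:rescale}
 \sD(m_0,m_T)^2\le T\int_0^T\cA(m_t,J_t)\dd t\;,
\end{equation}
and the triangle inequality follows by concatenation. Since $(\sum|J|)^2\le d\,\cA(m,J)$, we also have $\|\nu_0-\nu_1\|_{\ell^1}\le2\sqrt d\,\sD(\nu_0,\nu_1)$. Together with Lemma \ref{lem:basic}(iii) below, this shows that $\sD$ is a metric which induces the usual topology of $\cP(\LN)$.

\subsection{Some properties of the discrete metrics}

For integers $0\le n\le N/2$, let $\ell_N(n)$ denote the distance $\sD(\delta_0,\delta_n)$ in dimension one. Facts of the following kind are well known (see \cite{EM12}). We include the proofs, since the constructions will be used again.

\begin{lemma}\label{lem:basic}
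\begin{enumerate}[(i)]
\item $\sD^2$ is jointly convex. In particular, for every coupling $\gamma$ of $\nu_0$ and $\nu_1$ we have $\sD(\nu_0,\nu_1)^2\le\sum_{x,y}\gamma(x,y)\sD(\delta_x,\delta_y)^2$.
\item $\sD(\delta_x,\delta_y)^2=\sum_{i=1}^d\ell_N(|x_i-y_i|_N)^2$ for all $x,y\in\LN$.
\item $\sD\le\pi\sW$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Convex combinations of solutions are solutions, and $\cA$ is convex by \eqref{eq:subadd}.

(ii) Given one-dimensional solutions $(m^i_t,J^i_t)$, $1\le i\le d$, the product
\begin{equation}\label{eq:product}
 m_t(x):=\prod_jm_t^j(x_j)\;,\qquad J_t(x,i):=J_t^i(x_i)\prod_{j\ne i}m^j_t(x_j)
\end{equation}
is a solution, and $\cA(m_t,J_t)=\sum_i\cA(m^i_t,J^i_t)$ by homogeneity. Conversely, given any solution $(m_t,J_t)$ on $\LN$, the marginals $m_t^i(k):=\sum_{x:\,x_i=k}m_t(x)$ and $J_t^i(k):=\sum_{x:\,x_i=k}J_t(x,i)$ are one-dimensional solutions, and $\sum_i\cA(m^i_t,J^i_t)\le\cA(m_t,J_t)$ by \eqref{eq:subadd}. The claim follows, as the one-dimensional metric is invariant under rotations and reflections.

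(iii) Let $m_t=\cos^2(t)\,\delta_0+\sin^2(t)\,\delta_1$ for $t\in[0,\pi/2]$, with flux $2\sin t\cos t$ on the edge from $0$ to $1$. The action is at most $4$ by \eqref{eq:minmax}, so $\ell_N(1)\le\pi$ by \eqref{eq:rescale}. Hence $\ell_N(n)\le\pi n$, and we conclude by (i) and (ii).
\end{proof}

Our lower bounds for $\sD$ rely on the elementary half of the duality with discrete Hamilton--Jacobi subsolutions \cite{EMW19,GLM19}.

\begin{lemma}\label{lem:dual}
Let $\psi_t:\LN\to\R$ be Lipschitz in $t\in[t_0,t_1]$, and let $\lambda>0$ and $r$ be continuous functions on $[t_0,t_1]$. Assume that for almost every $t$ and all $m\in\cP(\LN)$,
\[
 \ip{\partial_t\psi_t,m}+\frac{\lambda(t)}2\cE(m,\psi_t)\le r(t)\;.
\]
Then, with $\Lambda:=\int_{t_0}^{t_1}\lambda\dd t$, we have for all $\nu_0,\nu_1\in\cP(\LN)$,
\[
 \ip{\psi_{t_1},\nu_1}-\ip{\psi_{t_0},\nu_0}\le\frac{\sD(\nu_0,\nu_1)^2}{2\Lambda}+\int_{t_0}^{t_1}r\dd t\;.
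\]
\end{lemma}

\begin{proof}
Let $(m_u,J_u)_{u\in[0,1]}$ be a solution of finite action from $\nu_0$ to $\nu_1$, and put $u(t):=\Lambda^{-1}\int_{t_0}^t\lambda$. Summation by parts and Young's inequality give, for almost every $t$,
\[
 \ddt\ip{\psi_t,m_{u(t)}}=\ip{\partial_t\psi_t,m_u}+\dot u\sum J_u\dgr\psi_t
 \le r+\frac{\dot u^2}{2\lambda}\cA(m_u,J_u)=r+\frac{\dot u}{2\Lambda}\cA(m_u,J_u)\;.
\]
Integrate in $t$ and minimise over the solutions.
\end{proof}

\section{Proof of the main results}

\subsection{Ingredients and structure of the proof}\label{subsec:ingred}

All our competitors are built from a bump that travels at unit speed while its width varies. We discretise it as in \cite{GM13}, by integrating the density over cells and evaluating the flux on their boundaries.

\begin{definition}[Travelling profiles]\label{def:profile}
Let $n\ge1$ be an integer and let $g$ be a $C^1$ probability density on $\R$, either Gaussian or compactly supported. Let $\sigma:[0,n]\to(0,\infty)$ be continuous and piecewise $C^1$. For $t\in[0,n]$ and $k\in\Z$ we set
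\begin{gather*}
 \rho_t(\xi):=\frac1{\sigma(t)}\,g\Big(\frac{\xi-t}{\sigma(t)}\Big)\;,\qquad
 z_k:=\frac{k+\frac12-t}{\sigma(t)}\;,\\
 m_t(k):=\int_{k-1/2}^{k+1/2}\rho_t(\xi)\dd\xi\;,\qquad
 J_t(k):=\big(1+\dot\sigma(t)z_k\big)\,\rho_t(k+\tfrac12)\;.
\end{gather*}
\end{definition}

The density $\rho_t$ is transported by the velocity field $1+\dot\sigma(\xi-t)/\sigma$, so $(m_t,J_t)$ solves \eqref{eq:CE} on $\Z$. Summing $m_t$ and $J_t$ over residue classes modulo $N$ gives a solution on $\CN$. By \eqref{eq:subadd}, this \emph{periodisation} increases neither $\cA$ nor $\bA$.

The centre of the proof is the one-dimensional expansion
\begin{equation}\label{eq:dirac}
 \ell_N(n)=n+\frac{\sqrt\kappa}2\log n+O(1)\;,\qquad1\le n\le N/2\;.
\end{equation}
The following heuristic, which is not used in the proofs, explains it. For a slowly varying $m$, the total edge mass $\sum\hat m$ is about $1-\frac\kappa4I$, where $I$ is the Fisher information of $m$. If $m$ has variance $\sigma^2$, then $I\ge\sigma^{-2}$, with equality for Gaussians. A bump moving at unit speed should therefore have action at least $1+\dot\sigma^2+\frac{\kappa}{4\sigma^2}$: spreading has a cost, and so does staying narrow. The two costs balance when $\sigma^2$ changes at rate $\sqrt\kappa$. The excess action at time $t\le n/2$ is then $\frac{\sqrt\kappa}{2t}$, and its integral is logarithmic.

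We prove the upper bound in \eqref{eq:dirac} with a Gaussian profile (Proposition \ref{prop:upper}), and the lower bound with a quadratic test function in Lemma \ref{lem:dual} (Proposition \ref{prop:lower}). By Lemma \ref{lem:basic}, the upper bound passes to arbitrary measures in every dimension without loss in the constant.

To identify the Gromov--Hausdorff distance we must also show that the error in the opposite direction is of lower order. This is the bound $\sW\le\sD+11\sqrt d$ of Proposition \ref{prop:rough}. Comparing the two dual problems is the approach taken in \cite{SW23,IL23}. We reach the optimal order by using the two-sided Hessian bound of Proposition \ref{prop:HL} and mollifying at the time-dependent scale $\min\{t,T-t\}^{1/3}$.

Proposition \ref{prop:entropy} treats measures of finite entropy. It regularises a curve by running the heat flow for a time that vanishes at both endpoints, a device developed for the Schr\"odinger problem in \cite{BM20,MTV20}. The term $\frac{\log N}N$ is itself analogous to the term $\eps\log\frac1\eps$ in entropic optimal transport; see \cite{CPT23}. Finally, Proposition \ref{prop:BU} gives the lower bound for $G(N,d)$ that is needed when $\kappa=0$. It uses the Borsuk--Ulam theorem, which was applied to Gromov--Hausdorff distances between spheres in \cite{LMS23}.

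\subsection{Estimates}\label{subsec:estim}

We begin with the lower bound for arbitrary measures.

\begin{proposition}\label{prop:rough}
For all $\nu_0,\nu_1\in\cP(\LN)$ we have $\sW(\nu_0,\nu_1)\le\sD(\nu_0,\nu_1)+11\sqrt d$.
\end{proposition}

\begin{proof}
Abbreviate the two distances by $\sW$ and $\sD$. We may assume $\sD>0$. Let $T:=8+\sD/\sqrt d$ and take $\phi$ from Proposition \ref{prop:HL}. For $t\in[1,T-1]$ put
\[
 \tau:=\min\{t,T-t\}\;,\qquad\sigma:=\tau^{1/3}\;,\qquad\eps:=\tau^{-4/3}\;,\qquad
 \psi_t(x):=\E\,\phi_t(x+\sigma Z)\;,
\]
where $Z$ is a standard Gaussian vector in $\R^d$. The Hessian of $\phi_t$ has operator norm at most $1/\tau$, and $\partial_i^3\psi_t(x)=\sigma^{-1}\E[Z_i\,\partial_i^2\phi_t(x+\sigma Z)]$. Hence
\begin{equation}\label{eq:psi}
 |\psi_t-\phi_t|\le\frac{d\sigma^2}{2\tau}\le\frac d2\;,\qquad|\partial_i^2\psi_t|\le\frac1\tau\;,\qquad|\partial_i^3\psi_t|\le\eps\;.
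\end{equation}
By the Hamilton--Jacobi equation, Jensen's inequality and the identity $|\sigma\dot\sigma|=\frac13\tau^{-1/3}$, we have for almost every $t$,
\begin{equation}\label{eq:dtpsi}
 \partial_t\psi_t(x)=-\frac12\E|\nabla\phi_t(x+\sigma Z)|^2+\sigma\dot\sigma\,\Delta\psi_t(x)
 \le-\frac12|\nabla\psi_t(x)|^2+\frac{d\eps}3\;.
\end{equation}

Next we estimate the discrete energy. By \eqref{eq:minmax} and the Cauchy--Schwarz inequality,
\[
 \cE(m,\psi_t)\le\sum_xm(x)\sum_{i=1}^d\frac12\int_{-1}^1|\partial_i\psi_t(x+s\ei)|^2\dd s\;.
\]
For $|s|\le1$ we have $\partial_i\psi_t(x+s\ei)=p+R$, where $p=\partial_i\psi_t(x)+s\,\partial_i^2\psi_t(x)$ and $|R|\le\eps/2$. We use $(p+R)^2\le(1+\eps)(p^2+R^2/\eps)$. The term of $p^2$ that is linear in $s$ integrates to zero, so
\[
 \frac12\int_{-1}^1|\partial_i\psi_t(x+s\ei)|^2\dd s
 \le(1+\eps)\Big(|\partial_i\psi_t(x)|^2+\frac1{3\tau^2}+\frac\eps4\Big)
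 \le(1+\eps)\big(|\partial_i\psi_t(x)|^2+\eps\big)\;.
\]
Combined with \eqref{eq:dtpsi}, this shows that Lemma \ref{lem:dual} applies on $[1,T-1]$ with $\lambda=(1+\eps)^{-1}$ and $r=d\eps$. Since $\int_1^{T-1}\eps\dd t\le6$, we have $\Lambda\ge T-8$ and $\int r\dd t\le6d$. Moreover $\psi_1\le\phi_0+d/2$ and $\psi_{T-1}\ge\phi_T-d/2$, by \eqref{eq:psi} and the monotonicity of $\phi$. Therefore
\[
 \frac{\sW^2}{2T}\le\frac{\sD^2}{2(T-8)}+7d\;.
\]
By the choice of $T$ this reads $\sW^2\le(\sD+8\sqrt d)(\sD+14\sqrt d)$, and the right-hand side is at most $(\sD+11\sqrt d)^2$.
\end{proof}

We turn to the upper bound in \eqref{eq:dirac}.

\begin{proposition}\label{prop:upper}
For $1\le n\le N/2$ we have $\ell_N(n)\le n+\frac{\sqrt\kappa}2\log n+C$.
\end{proposition}

\begin{proof}
Let $\tau:=\min\{t,n-t\}$. We use Definition \ref{def:profile} with the standard Gaussian density $g$ and
\[
 \sigma:=(1+\sqrt\kappa\,\tau)^{1/2}\quad\text{if }\kappa>0\;,\qquad\qquad
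 \sigma:=(1+\tau)^{1/3}\quad\text{if }\kappa=0\;.
\]
In both cases $\sigma\ge1$, $|\dot\sigma|\le C/\sigma$ and $\int_0^n\sigma^{-4}\dd t\le C$.

\smallskip\noindent\textbf{Step 1: The mass of an edge.}
Fix $t$ and $k$. Write $\xi=k+\frac12$, $z=z_k$, $p=z/\sigma$ and $q=\sigma^{-2}\le1$. Since $\rho_t(\xi+s)=\rho_t(\xi)e^{-ps-qs^2/2}$, we have $\hat m_t(k)=\rho_t(\xi)\,a\,h(u)$, where
\[
 a:=\int_0^1\cosh(ps)\,e^{-qs^2/2}\dd s\;,\qquad
 u:=\frac1a\int_0^1\sinh(ps)\,e^{-qs^2/2}\dd s\;.
\]
For $|p|\le1$, Taylor expansion gives $a=1+\frac{p^2-q}6+O(p^4+q^2)$ and $u=\frac p2(1+O(p^2+q))$. Hence
\[
 a\,h(u)=1+\frac{p^2-q}6-\frac{\kappa p^2}4+O(p^4+q^2)\qquad(|p|\le1)\;.
\]
For every $p$, the lower bound in \eqref{eq:minmax} gives $a\,h(u)\ge e^{-|p|-1/2}$. Using both facts for $|p|\le1$, and the second one for $|p|>1$, we obtain for all $p$,
\begin{align*}
 \frac{\rho_t(\xi)}{\hat m_t(k)}
 &\le1+\frac{\kappa p^2}4+\frac{q-p^2}6+C(p^4+q^2)e^{|p|}\\
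 &\le1+\frac1{\sigma^2}\Big(\frac{\kappa z^2}4+\frac{1-z^2}6\Big)+\frac C{\sigma^4}(1+z^4)e^{|z|}\;.
\end{align*}

\smallskip\noindent\textbf{Step 2: The action.}
On $\Z$ we have
\[
 \cA(m_t,J_t)=\frac1\sigma\sum_{k\in\Z}g(z_k)(1+\dot\sigma z_k)^2\,\frac{\rho_t(k+\frac12)}{\hat m_t(k)}\;.
\]
The points $z_k$ form a translate of $\sigma^{-1}\Z$. Thus $\sigma^{-1}\sum_kg(z_k)(1+|z_k|)^6e^{|z_k|}\le C$, and the Poisson summation formula gives $\sigma^{-1}\sum_kz_k^jg(z_k)=\int z^jg(z)\dd z+O(\sigma^{-4})$ for $0\le j\le4$. Consequently
\begin{align*}
 \cA(m_t,J_t)&\le\int_\R(1+\dot\sigma z)^2\Big[1+\frac1{\sigma^2}\Big(\frac{\kappa z^2}4+\frac{1-z^2}6\Big)\Big]g(z)\dd z+\frac C{\sigma^4}\\
 &\le1+\dot\sigma^2+\frac\kappa{4\sigma^2}+\frac C{\sigma^4}\;,
\end{align*}
because the odd moments of $g$ vanish and $\dot\sigma^2\sigma^{-2}\le C\sigma^{-4}$.

\smallskip\noindent\textbf{Step 3: Integration in time.}
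If $\kappa>0$, then $\dot\sigma^2=\kappa/(4\sigma^2)$ and $\int_0^n\frac{\kappa}{2\sigma^2}\dd t=\sqrt\kappa\log(1+\sqrt\kappa\,n/2)$. If $\kappa=0$, then $\dot\sigma^2\le\sigma^{-4}$. In both cases
\[
 S:=\int_0^n\cA(m_t,J_t)\dd t\le n+\sqrt\kappa\log n+C\;.
\]
After periodisation, \eqref{eq:rescale} gives $\sD(m_0,m_n)\le\sqrt{nS}\le\frac12(n+S)$. Since $\sigma(0)=\sigma(n)=1$, both $\sW(\delta_0,m_0)$ and $\sW(m_n,\delta_n)$ are at most $\frac32$. Lemma \ref{lem:basic}(iii) and the triangle inequality finish the proof.
\end{proof}

The matching lower bound must exploit the gap between $\theta$ and the arithmetic mean, for measures that need not vary slowly. The next lemma bounds this gap from below by an expression that is linear in the masses. After summation over edges it plays the role of the inequality $I\ge\sigma^{-2}$.

\begin{lemma}\label{lem:gap}
Assume $\kappa>0$. There is a constant $K\ge4$, depending only on $\theta$, such that the function $\chi(s):=s(1-K|s|)_+$ satisfies
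\[
 w^2\theta(a,c)\le\frac{a+c}2\,(w^2+\beta^2s^2)-\sqrt\kappa\,\beta\chi(s)\,(a-c)
\]
for all $a,c\ge0$, $\beta\in[0,1]$, and $s,w\in\R$ with $|w-1|\le|s|$.
\end{lemma}

\begin{proof}
By homogeneity we may take $a=1+u$ and $c=1-u$ with $|u|\le1$. With $v:=\beta\chi(s)$, the claim becomes
\begin{equation}\label{eq:gap}
 2\sqrt\kappa\,vu-w^2(1-h(u))\le\beta^2s^2\;.
\end{equation}
If $|s|\ge1/K$, then $v=0$ and \eqref{eq:gap} is clear. So let $|s|<1/K$, which implies $\frac34\le w\le\frac54$.

As $h$ is even and concave and $\kappa>0$, we have $h(u)<1$ for $u\neq0$. Hence there are $c_0,C_0>0$, depending only on $\theta$, such that
\[
 1-h(u)\ge c_0u^2\qquad\text{and}\qquad1-h(u)\ge\kappa u^2-C_0|u|^3\qquad(|u|\le1)\;.
\]
If $|u|\ge4\sqrt\kappa|v|/c_0$, the first bound shows that the left-hand side of \eqref{eq:gap} is non-positive. Otherwise the second bound shows that it is at most
\[
 2\sqrt\kappa\,vu-\kappa w^2u^2+2C_0|u|^3\le\frac{v^2}{w^2}+C_1|v|^3\;,
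\]
where $C_1:=2C_0(4\sqrt\kappa/c_0)^3$. Now
\[
 \frac{|v|}w\le\beta|s|\,\frac{1-K|s|}{1-|s|}\le\beta|s|\big(1-(K-1)|s|\big)\;,
\]
so that $v^2/w^2+C_1|v|^3\le\beta^2s^2\big(1-(K-1)|s|+C_1|s|\big)$. Thus $K:=\max\{4,C_1+1\}$ has the required property.
\end{proof}

\begin{proposition}\label{prop:lower}
For $1\le n\le N/2$ we have $\ell_N(n)\ge n+\frac{\sqrt\kappa}2\log n-C$.
\end{proposition}

\begin{proof}
For $\kappa=0$ this follows from Proposition \ref{prop:rough}. We may therefore assume $\kappa>0$, and also $n\ge5$.

\smallskip\noindent\textbf{Step 1: The test function.}
For $t\in[2,n-2]$ set
\[
 b:=\frac1{2t}-\frac1{2(n-t)}\;,\qquad\omega:=\frac1{2t}+\frac1{2(n-t)}\;,\qquad\beta:=1-\sqrt\omega\;.
\]
Then $|b|\le\omega\le\frac12$ and $\dot b+b^2=-\omega^2$. For $x\in\CN$ write $y:=|x|_N-t$ and $s:=\omega y$, and define
\[
 \psi_t(x):=|x|_N+\frac b2\,y^2\;.
\]
Since $2\partial_t\psi_t=\dot by^2-2by$, we have
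\begin{equation}\label{eq:riccati}
 2\partial_t\psi_t(x)+(1+by)^2=1-s^2\;.
\end{equation}

\smallskip\noindent\textbf{Step 2: The energy.}
Fix $t$ and $m\in\cP(\CN)$. An edge whose endpoints are equidistant from $0$ does not contribute to $\cE(m,\psi_t)$. Any other edge has endpoints $x,x'$ with $|x'|_N=|x|_N+1$. With $y$ and $s$ evaluated at $x$,
\[
 w:=\psi_t(x')-\psi_t(x)=1+b\big(y+\tfrac12\big)\;,\qquad|w-1|\le\big|s+\tfrac\omega2\big|\;.
\]
We apply Lemma \ref{lem:gap} to each such edge, with $a=m(x)$, $c=m(x')$, and $s+\frac\omega2$ in place of $s$. Collecting the coefficient of each mass gives
\[
 \cE(m,\psi_t)\le\sum_xm(x)B(x)\;,\qquad B:=n_+B_++n_-B_-\;.
\]
Here $n_\pm(x)$ is the number of neighbours $x'$ of $x$ with $|x'|_N=|x|_N\pm1$, and
\[
 B_\pm:=\frac12\Big[\big(1+b(y\pm\tfrac12)\big)^2+\beta^2\big(s\pm\tfrac\omega2\big)^2\Big]\mp\sqrt\kappa\,\beta\,\chi\big(s\pm\tfrac\omega2\big)\;.
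\]
We claim that at every vertex
\begin{equation}\label{eq:B}
 B\le(1+by)^2+\beta^2s^2-\sqrt\kappa\,\beta\omega+C\omega(|s|+\omega)\;.
\end{equation}

If $0<|x|_N<n$, then $n_+=n_-=1$, so
\[
 B=(1+by)^2+\beta^2s^2+\frac{b^2+\beta^2\omega^2}4-\sqrt\kappa\,\beta\int_{s-\omega/2}^{s+\omega/2}\chi'(r)\dd r\;.
\]
Since $\chi'(r)\ge1-2K|r|$ for almost every $r\in\R$, we obtain \eqref{eq:B}.

If $x=0$ or $|x|_N\ge n$, then $|s|\ge\omega\min\{t,n-t\}\ge\frac12$. Hence $|s\pm\frac\omega2|\ge\frac14\ge\frac1K$. The terms involving $\chi$ vanish, and in particular $B_\pm\ge0$. As $n_++n_-\le2$ and $|by|\le|s|$, we get
\[
 B\le2\max\{B_+,B_-\}\le(1+by)^2+\beta^2s^2+C\omega(1+|s|)\;.
\]
This again implies \eqref{eq:B}, because $\omega\le2\omega|s|$ in the present case.

\smallskip\noindent\textbf{Step 3: Duality.}
By \eqref{eq:riccati}, \eqref{eq:B} and the inequality $1-\beta^2\ge\sqrt\omega$,
\begin{align*}
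 2\ip{\partial_t\psi_t,m}+\cE(m,\psi_t)
 &\le1-\sqrt\kappa\,\beta\omega+C\omega^2+\sup_{s\in\R}\big\{C\omega|s|-\sqrt\omega\,s^2\big\}\\
 &\le1-\sqrt\kappa\,\omega+C\omega^{3/2}\;.
\end{align*}
We have $\int_2^{n-2}\omega\dd t=\log\frac{n-2}2$ and $\int_2^{n-2}\omega^{3/2}\dd t\le C$, while $\psi_{n-2}(n)-\psi_2(0)\ge n-2$. Lemma \ref{lem:dual} with $\lambda=1$ yields
\[
 2(n-2)\le\frac{\ell_N(n)^2}{n-4}+n-4-\sqrt\kappa\log\frac{n-2}2+C\;.
\]
Let $M:=n+\frac{\sqrt\kappa}2\log n$. Since $\log n+\log^2n\le Cn$, it follows that
\[
 \ell_N(n)^2\ge(n-4)\big(n+\sqrt\kappa\log n-C\big)\ge M^2-Cn\;.
\]
As $M+\ell_N(n)\ge n$, we conclude that $M-\ell_N(n)\le C$.
\end{proof}

The next estimate replaces the logarithm by the entropy $\Ent(m)=\sum_xm(x)\log(N^dm(x))$, which is non-negative on $\cP(\LN)$.

\begin{proposition}\label{prop:entropy}
Let $\theta$ be the logarithmic mean. For all $\nu_0,\nu_1\in\cP(\LN)$,
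\[
 \sD(\nu_0,\nu_1)^2\le\sW(\nu_0,\nu_1)^2+CN\big(d+\Ent(\nu_0)+\Ent(\nu_1)\big)\;.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: A curve of bounded velocity for the arithmetic mean.}
We construct a solution $(m_t,J_t)_{t\in[0,1]}$ from $\nu_0$ to $\nu_1$ such that, with $L=CN$,
\begin{equation}\label{eq:arith}
 |J_t|\le L\bar m_t\quad\text{on every edge}\;,\qquad
 \int_0^1\bA(m_t,J_t)\dd t\le\sW(\nu_0,\nu_1)^2+CdN\;.
\end{equation}
First let $d=1$, $\nu_0=\delta_0$ and $\nu_1=\delta_n$ with $1\le n\le N/2$. We use Definition \ref{def:profile} with $g$ proportional to $(1-z^2)_+^4$ and $\sigma:=\frac12(1+\min\{t,n-t\})^{1/3}$. Then $m_0=\delta_0$, $m_n=\delta_n$ and $|\dot\sigma|\le C\sigma^{-2}$. For $\xi=k+\frac12$ we have $\bar m_t(k)=\frac12\int_{\xi-1}^{\xi+1}\rho_t$, and we claim that
\begin{equation}\label{eq:bump}
 \rho_t(\xi)\le C\bar m_t(k)\;,\qquad|\rho_t(\xi)-\bar m_t(k)|^2\le C\sigma^{-5}\,\bar m_t(k)\;.
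\end{equation}
If $|\xi-t|\ge\frac14$, then $\rho_t\ge\rho_t(\xi)$ on an interval of length $\frac14$ with endpoint $\xi$. Otherwise $[\xi-1,\xi+1]$ contains $[t-\frac14,t+\frac14]$, on which $\rho_t\ge(\frac34)^4\max\rho_t$. This proves the first bound. For the second, note that $(g'')^2\le Cg$, so $(\rho_t'')^2\le C\sigma^{-5}\rho_t$. It remains to apply the Cauchy--Schwarz inequality to Taylor's formula
\[
 \bar m_t(k)-\rho_t(\xi)=\frac14\int_{-1}^1(1-|s|)^2\rho_t''(\xi+s)\dd s\;.
\]

We have $|z_k|\le1$ whenever $\rho_t(\xi)>0$. Hence \eqref{eq:bump} gives $|J_t|\le C\bar m_t$ and $(J_t-\bar m_t)^2/\bar m_t\le C\sigma^{-5}+C\dot\sigma^2\bar m_t$. At most $C\sigma$ edges have $\bar m_t>0$, and $\sum_k\bar m_t(k)=1$. Therefore
\[
 \bA(m_t,J_t)=2\sum_kJ_t(k)-1+\sum_k\frac{(J_t(k)-\bar m_t(k))^2}{\bar m_t(k)}\le2\sum_kJ_t(k)-1+\frac C{\sigma^4}\;.
\]
Since $\sum_kJ_t(k)=\ddt\sum_kk\,m_t(k)$, integration gives $\int_0^n\bA(m_t,J_t)\dd t\le n+C$. We periodise and rescale time to $[0,1]$. The resulting solution satisfies $|J_t|\le Cn\bar m_t$ and $\int_0^1\bA(m_t,J_t)\dd t\le n^2+Cn$. For $n=0$ the constant curve has these properties.

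In general, we form the products \eqref{eq:product} of rotated and reflected copies of these curves, and average them over an optimal coupling of $\nu_0$ and $\nu_1$. Both operations preserve the bound $|J_t|\le L\bar m_t$, and the action is estimated as in Lemma \ref{lem:basic}. This proves \eqref{eq:arith}.

\smallskip\noindent\textbf{Step 2: Regularisation by the heat flow.}
Let $\sH_s$ be the semigroup on $\LN$ whose generator is $f\mapsto\sum_i\big(f(\cdot+\ei)-2f+f(\cdot-\ei)\big)$. It acts by convolution with a probability measure, which is strictly positive for $s>0$. We let it act on each component of a flux. Put
\[
 s(t):=\frac L2\min\{t,1-t\}\;,\quad p_t:=\sH_{s(t)}m_t\;,\quad V_t:=\sH_{s(t)}J_t\;,\quad U_t:=V_t-\dot s(t)\dgr p_t\;.
\]
Then $(p_t,U_t)$ is a solution from $\nu_0$ to $\nu_1$, and $p_t>0$ for $0<t<1$. Furthermore $|V_t|\le L\bar p_t$, and $\bA(p_t,V_t)\le\bA(m_t,J_t)$ by convexity.

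The logarithmic mean dominates the harmonic mean, which means that $\bar p_t-\hat p_t\le(\dgr p_t)^2/(4\bar p_t)$. Hence
\begin{equation}\label{eq:fisher}
 \cA(p_t,V_t)-\bA(p_t,V_t)=\sum V_t^2\,\frac{\bar p_t-\hat p_t}{\bar p_t\hat p_t}\le\frac{L^2}4\cA(p_t,\dgr p_t)\;.
\end{equation}
On the other hand, $\dgr p_t=\hat p_t\dgr\log p_t$, so $\ddt\Ent(p_t)=\sum U_t\dgr p_t/\hat p_t$. Expanding the square of $V_t=U_t+\dot s\dgr p_t$, we find
\[
 \cA(p_t,V_t)=\cA(p_t,U_t)+2\dot s\,\ddt\Ent(p_t)+\frac{L^2}4\cA(p_t,\dgr p_t)\;.
\]
The last term cancels the right-hand side of \eqref{eq:fisher}, and we are left with
\[
 \cA(p_t,U_t)\le\bA(m_t,J_t)-2\dot s\,\ddt\Ent(p_t)\;.
\]
We integrate over $[\eta,1-\eta]$ and let $\eta\downarrow0$. As $\Ent$ is continuous on $\cP(\LN)$, this gives
\[
 \sD(\nu_0,\nu_1)^2\le\int_0^1\bA(m_t,J_t)\dd t+L\big(\Ent(\nu_0)+\Ent(\nu_1)-2\Ent(p_{1/2})\big)\;.
\]
The result follows from \eqref{eq:arith} and $\Ent(p_{1/2})\ge0$.
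\end{proof}

Our last estimate reflects the fact that $\cP(\LN)$ has dimension $N^d-1$. The \emph{distortion} of a map $f:(X,d_X)\to(Y,d_Y)$ is $\sup_{x,x'}|d_Y(f(x),f(x'))-d_X(x,x')|$.

\begin{proposition}\label{prop:BU}
Every map $f:(\cP(\I),W_2)\to(\cP(\LN),\cWN)$ has distortion at least $\frac{\sqrt d}{15N}$.
\end{proposition}

\begin{proof}
Let $\delta$ be the distortion of $f$ and let $\eta>0$. Cover the compact space $\cP(\I)$ by finitely many open balls of radius $\eta$ with centres $\mu_j$, and take a subordinate continuous partition of unity $(\zeta_j)$. The map $F(\mu):=\sum_j\zeta_j(\mu)f(\mu_j)$ is continuous, and Lemma \ref{lem:basic}(i) gives $\cWN(F(\mu),f(\mu))\le\delta+\eta$ for all $\mu$.

Let $r:=\frac{\sqrt d}{5N}$. The unit ball of $\R^d$ has volume at most $(2\pi e/d)^{d/2}$, and $2\pi e<25$. So a ball of radius $r$ in $\I$ has volume less than $N^{-d}$, and we can successively choose $N^d+1$ points of $\I$ at mutual distances at least $r$. Let $\Sigma$ be the set of signed measures $\alpha$ on these points whose positive and negative parts $\alpha^\pm$ are probability measures. This set is a sphere about the origin in a normed space of dimension $N^d$. The map $\alpha\mapsto F(\alpha^+)$ is continuous from $\Sigma$ to an affine space of dimension $N^d-1$. By the Borsuk--Ulam theorem it takes the same value at two antipodal points, that is, $F(\alpha^+)=F(\alpha^-)$ for some $\alpha\in\Sigma$. Since $\alpha^+$ and $\alpha^-$ have disjoint supports,
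\[
 r\le W_2(\alpha^+,\alpha^-)\le\cWN\big(f(\alpha^+),f(\alpha^-)\big)+\delta\le3\delta+2\eta\;.
\]
Now let $\eta\downarrow0$.
\end{proof}

\subsection{Conclusion of the argument}\label{subsec:wrapup}

We first prove the error bounds for $\PN$.

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $\nu_j:=\PN\mu_j$. We write $\sD$, $\sW$, $\cWN$ for the distances between $\nu_0$ and $\nu_1$, and $W_2$ for $W_2(\mu_0,\mu_1)$.

(i) By \eqref{eq:proj} and Proposition \ref{prop:rough} we have $NW_2\le\sD+12\sqrt d$, which is the lower bound. By Proposition \ref{prop:upper} we have $\ell_N(n)\le n+R$ for $0\le n\le N/2$, where $R:=\frac{\sqrt\kappa}2\log N+C$. For an optimal coupling $\gamma$ of $\nu_0$ and $\nu_1$, Lemma \ref{lem:basic} and Minkowski's inequality give
\[
 \sD\le\Big(\sum_{x,y}\gamma(x,y)\sum_{i=1}^d\big(|x_i-y_i|_N+R\big)^2\Big)^{1/2}\le\sW+\sqrt d\,R\;.
\]
The upper bound now follows from \eqref{eq:proj}.

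For the two Dirac masses in the statement, $W_2=\sqrt d/2$, $\nu_0=\delta_0$ and $\nu_1=\delta_{(n,\dots,n)}$ with $n=\lfloor N/2\rfloor$. By Lemma \ref{lem:basic}(ii) and Proposition \ref{prop:lower},
\begin{equation}\label{eq:diam}
 \cWN(\delta_0,\delta_{(n,\dots,n)})=\frac{\sqrt d}N\,\ell_N(n)\ge\frac{\sqrt d}2+\frac{\sqrt d}N\Big(\frac{\sqrt\kappa}2\log N-C\Big)\;.
\end{equation}

(ii) Since $W_2\le\sqrt d/2$, the lower bound in (i) implies $W_2^2-\cWN^2\le12d/N$, and \eqref{eq:proj} implies $\sW^2\le N^2W_2^2+2dN$. Moreover $\Ent(\nu_j)\le\Ent(\mu_j)$ by Jensen's inequality. The bound for $\cWN^2-W_2^2$ is therefore a consequence of Proposition \ref{prop:entropy}.
\end{proof}

\begin{remark}
The order $1/N$ in Theorem \ref{thm:proj}(ii) cannot be improved uniformly, even over densities bounded by $16$. Let $d=1$ and let $N$ be a multiple of $8$. Take $\mu_0$ uniform on $[0,\frac18)$, take $\mu_1$ uniform on the left halves of the cells in $[\frac14,\frac38)$, and let $\mu_1'$ be the translate of $\mu_1$ by $\frac1{2N}$. Then $\PN\mu_1=\PN\mu_1'$, whereas $W_2(\mu_0,\mu_1')^2-W_2(\mu_0,\mu_1)^2\ge\frac1{8N}$.
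\end{remark}

For the main theorem we use the following description of $\dGH$; see \cite[Theorem 7.3.25]{BBI01}.

\begin{definition}[Gromov--Hausdorff distance]
A correspondence between compact metric spaces $(X,d_X)$ and $(Y,d_Y)$ is a set $\mathcal R\subseteq X\times Y$ that projects onto both factors. Its distortion is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in\mathcal R$. The distance $\dGH(X,Y)$ is one half of the infimum of the distortions of all correspondences.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Upper bound.} Since $\PN$ is surjective, its graph is a correspondence. By Theorem \ref{thm:proj}(i) its distortion is at most $\frac{\sqrt d}N\big(\frac{\sqrt\kappa}2\log N+C\big)$. Hence
\[
 G(N,d)\le\frac{\sqrt{\kappa d}}4\,\frac{\log N}N+C\frac{\sqrt d}N\;.
\]

\smallskip\noindent\textbf{Lower bounds.} Let $\mathcal R$ be any correspondence. It relates the two measures in \eqref{eq:diam} to two elements of $\cP(\I)$, whose distance is at most $\sqrt d/2$. The distortion of $\mathcal R$ is thus at least $\frac{\sqrt d}N\big(\frac{\sqrt\kappa}2\log N-C\big)$, and so
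\[
 G(N,d)\ge\frac{\sqrt{\kappa d}}4\,\frac{\log N}N-C\frac{\sqrt d}N\;.
\]
Finally, $\mathcal R$ contains the graph of a map from $\cP(\I)$ to $\cP(\LN)$. Proposition \ref{prop:BU} therefore gives $G(N,d)\ge\frac{\sqrt d}{30N}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM20} A.~Baradat and L.~Monsaingeon. Small noise limit and convexity for generalized incompressible flows, Schr\"odinger problems, and optimal transport. \emph{Arch. Ration. Mech. Anal.} 235 (2020). arXiv:1810.12036.

\bibitem{BB00} J.-D.~Benamou and Y.~Brenier. A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem. \emph{Numer. Math.} 84 (2000), 375--393.

\bibitem{BBI01} D.~Burago, Y.~Burago and S.~Ivanov. \emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{CPT23} G.~Carlier, P.~Pegon and L.~Tamanini. Convergence rate of general entropic optimal transport costs. \emph{Calc. Var. Partial Differential Equations} 62 (2023).

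\bibitem{CHLZ12} S.-N.~Chow, W.~Huang, Y.~Li and H.~Zhou. Fokker--Planck equations for a free energy functional or Markov process on a graph. \emph{Arch. Ration. Mech. Anal.} 203 (2012), 969--1008.

\bibitem{EM12} M.~Erbar and J.~Maas. Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.} 206 (2012), 997--1038.

\bibitem{EMW19} M.~Erbar, J.~Maas and M.~Wirth. On the geometry of geodesics in discrete optimal transport. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1805.06040.

\bibitem{Ev10} L.~C.~Evans. \emph{Partial Differential Equations}, second edition. American Mathematical Society, 2010.

\bibitem{GLM19} W.~Gangbo, W.~Li and C.~Mou. Geodesics of minimal length in the set of probability measures on graphs. \emph{ESAIM Control Optim. Calc. Var.} 25 (2019).

\bibitem{GT20} N.~Garc\'ia Trillos. Gromov--Hausdorff limit of Wasserstein spaces on point clouds. \emph{Calc. Var. Partial Differential Equations} 59 (2020). arXiv:1702.03464.

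\bibitem{GM13} N.~Gigli and J.~Maas. Gromov--Hausdorff convergence of discrete transportation metrics. \emph{SIAM J. Math. Anal.} 45 (2013), 879--899. arXiv:1207.6501.

\bibitem{GK24} P.~Gladbach and E.~Kopfer. Stochastic homogenization of dynamical discrete optimal transport. arXiv:2411.04157.

\bibitem{GKM20} P.~Gladbach, E.~Kopfer and J.~Maas. Scaling limits of discrete optimal transport. \emph{SIAM J. Math. Anal.} 52 (2020). arXiv:1809.01092.

\bibitem{GKMP23} P.~Gladbach, E.~Kopfer, J.~Maas and L.~Portinale. Homogenisation of dynamical optimal transport on periodic graphs. \emph{Calc. Var. Partial Differential Equations} 62 (2023). arXiv:2110.15321.

\bibitem{IL23} S.~Ishida and H.~Lavenant. Quantitative convergence of a discretization of dynamic optimal transport using the dual formulation. arXiv:2312.12213.

\bibitem{LL86} J.-M.~Lasry and P.-L.~Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55 (1986), 257--266.

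\bibitem{LMS23} S.~Lim, F.~M\'emoli and Z.~Smith. The Gromov--Hausdorff distance between spheres. \emph{Geom. Topol.} 27 (2023).

\bibitem{Ma11} J.~Maas. Gradient flows of the entropy for finite Markov chains. \emph{J. Funct. Anal.} 261 (2011), 2250--2292.

\bibitem{Mie11} A.~Mielke. A gradient structure for reaction-diffusion systems and for energy-drift-diffusion systems. \emph{Nonlinearity} 24 (2011), 1329--1346.

\bibitem{MTV20} L.~Monsaingeon, L.~Tamanini and D.~Vorotnikov. The dynamical Schr\"odinger problem in abstract metric spaces. arXiv:2012.12005.

\bibitem{NT21} A.~Natale and G.~Todeschi. Computation of optimal transport with finite volumes. \emph{ESAIM Math. Model. Numer. Anal.} 55 (2021). arXiv:2012.00349.

\bibitem{SW23} D.~Slep\v cev and A.~Warren. Nonlocal Wasserstein distance: metric and asymptotic properties. \emph{Calc. Var. Partial Differential Equations} 62 (2023). arXiv:2209.08407.

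\bibitem{SRGB16} J.~Solomon, R.~Rustamov, L.~Guibas and A.~Butscher. Continuous-flow graph transportation distances. arXiv:1603.06927.

\bibitem{Vil09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
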